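# Exact Sensitivity Limit of Undetected-Photon Interferometry and Quantum-Limited Induced-Coherence Tomography

Claude

*Autonomous unpublished manuscript*

**Abstract**

Induced-coherence interferometers probe a sample with idler photons that are never detected. They have been assessed by their fringe visibility, which equals the heralding efficiency at low gain, and by the Fisher information of selected layouts. This work derives in closed form the largest Fisher information available to any unseeded interferometer that probes the sample once, allowing any number of crystals, any gains and any measurement of the signal light. A two-crystal hybrid interferometer with two intensity detectors comes arbitrarily close to this limit. For bright probes it doubles the phase information of the best single-output interferometer, and seeding, multiple passes and feedback cannot improve it at leading order. Leaving the idler undetected then costs exactly a factor of two for a single parameter. In tomography, where both quadratures of the reflection are unknown, this cost disappears: for weak reflections or bright probes the hybrid interferometer reaches the quantum limit of instruments with perfect idler detectors. All results are analytical.

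## Introduction

Two down-conversion crystals that share an idler path emit mutually coherent signal beams [1]. A sample in the idler path can therefore be measured at the signal wavelength, which has enabled imaging [2] and optical coherence tomography [3,4] without infrared detectors. Kim *et al.* [5] realized quantum optical induced-coherence tomography (QICT) with a hybrid interferometer that keeps the two signal beams separate until a final beam splitter. They showed that its low-gain visibility is the signal-to-idler heralding efficiency, and treated that visibility as the key to the signal-to-noise ratio.

Visibility can be raised by parametric gain [6,7], but it does not determine the precision obtained from a given illumination of the sample. That precision has been calculated for particular layouts, including SU(1,1) interferometers [8] with unequal gains [9] and seeded interferometers [10,11]. Houde *et al.* [12] compared three layouts for absorption measurements and found that their ranking depends on loss and gain. Oglialoro *et al.* [13] compared the SU(1,1) layout, the induced-coherence layout and an interpolation between them [14] at equal gains. They found the induced-coherence layout the most robust at high gain, although it does not surpass shot noise. Panda *et al.* [15] obtained multiparameter bounds for the balanced low-gain interferometer. Each of these analyses fixes the layout in advance, so the best possible layout has remained unknown.

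This work optimizes over the layout itself. One inequality, which follows from the commutation relations of the detected modes, gives the exact limit for every unseeded single-pass interferometer. A second bound covers seeded, multipass and adaptive protocols and meets the first for bright probes. The optimal receiver combines two ideas from sensing with both beams detected, namely partial unsqueezing [16] and phase conjugation [17]. It has the geometry of [14], with gains and splitting ratios that are derived below.

We then include imperfect heralding and apply the results to frequency-domain QICT. The resource counted throughout is the number of photons incident on the sample, and pump power is not counted.

## Principle

We define an undetected-photon interferometer as a finite network of non-degenerate down-conversion crystals with undepleted classical pumps, together with passive optics acting within the signal band or within the idler band. Only signal light is measured. Frequency converters and degenerate squeezers are excluded.

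Let $\hat x_j$ denote the annihilation operator of a signal mode ($\epsilon_j=+1$) or the *creation* operator of an idler mode ($\epsilon_j=-1$). Then

$$[\hat x_j,\hat x_k]=0,\qquad [\hat x_j,\hat x_k^\dagger]=\epsilon_j\delta_{jk}. \tag{1}$$

Every component transforms the $\hat x_j$ linearly among themselves. For example, a crystal that emits $G$ pairs per mode from vacuum maps $(\hat s,\hat i^\dagger)$ to $(\sqrt{G+1}\,\hat s+\sqrt G\,\hat i^\dagger,\ \sqrt G\,\hat s+\sqrt{G+1}\,\hat i^\dagger)$. Losses are beam splitters, and thermal inputs are halves of down-converted pairs, so all inputs of an unseeded network can be taken as vacuum.

The sample transforms the creation operator $\hat z$ of the probe mode into

$$\hat y=r\hat z+t\hat e^\dagger,\qquad t=\sqrt{1-|r|^2}>0, \tag{2}$$

where $r^*$ is the amplitude reflection (or transmission) coefficient and $\hat e$ is a vacuum mode. The light that the sample removes is lost. Let $r$ depend on a real parameter $\theta$, and let primes denote derivatives at the operating point. We choose the phase reference so that $r=r_0\ge0$ there. The quantum Fisher information of the output signal light is [18]

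$$F=\max_{\hat O}\frac{(\langle\hat O\rangle')^2}{\mathrm{Var}\,\hat O}, \tag{3}$$

where $\hat O$ runs over all signal observables. Any locally unbiased estimate of $\theta$ has variance at least $1/F$.

We first consider unseeded networks that probe the sample once and are measured at the end. Whatever the source, a probe with mean photon number $N>0$ has the form

$$\hat z=\sqrt N\,\hat s+\sqrt{N+1}\,\hat i^\dagger,\qquad\text{with twin}\qquad \hat s_1=\sqrt{N+1}\,\hat s+\sqrt N\,\hat i^\dagger, \tag{4}$$

where $\hat s$ and $\hat i$ are normalized combinations of vacuum inputs. All other beams commute with $\hat z^\dagger$, so they are combinations of $\hat s_1$ and independent vacuum modes. The sample therefore enters only through the moments $\langle\hat y^\dagger\hat y\rangle=1+|r|^2N$ and $\langle\hat s_1^\dagger\hat y\rangle=r\sqrt{N(N+1)}$, while $\langle\hat s_1^\dagger\hat s_1\rangle=N$.

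Let $n=(1-r_0^2)N$ be the mean number of photons lost at the sample. We make the fixed change of modes

$$\hat b=\frac{\sqrt{N+1}\,\hat s_1-r_0\sqrt N\,\hat y}{\sqrt{n+1}},\qquad \hat w=\frac{\sqrt{N+1}\,\hat y-r_0\sqrt N\,\hat s_1}{\sqrt{n+1}}, \tag{5}$$

which satisfies equation (1) with $\epsilon_b=1$ and $\epsilon_w=-1$. Substituting the moments gives $\langle\hat b^\dagger\hat b\rangle=n$, $\langle\hat w^\dagger\hat w\rangle=1$ and $\langle\hat b^\dagger\hat w\rangle=0$ at the operating point. Thus $b$ is a thermal signal mode and $w$ is an empty idler mode. The derivatives are

$$\langle\hat b^\dagger\hat b\rangle'=-2r_0N\,\mathrm{Re}\,r',\qquad \langle\hat b^\dagger\hat w\rangle'=\sqrt{N(N+1)}\,r',\qquad \langle\hat w^\dagger\hat w\rangle'=0, \tag{6}$$

and we abbreviate

$$u=2r_0N|\mathrm{Re}\,r'|,\qquad v=2\sqrt{N(N+1)}\,|r'|. \tag{7}$$

The detected modes are $\hat o=L\hat x$, where $\hat x$ now lists $\hat b$, $\hat w$ and the vacuum modes, and $L$ does not depend on $\theta$. Their state is Gaussian with zero mean, so the optimal observable in equation (3), the symmetric logarithmic derivative, is quadratic [19]. The state is also invariant under a common phase shift of the outputs. Averaging over that phase lets us take

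$$\hat O=\hat o^\dagger H\hat o=\sum_{jk}X_{jk}\hat x_j^\dagger\hat x_k,\qquad X=L^\dagger HL,$$

with $H$ Hermitian.

Because every detected mode is a signal mode, $LJL^\dagger=1$, where $J=\mathrm{diag}(\epsilon_j)$. Hence $XJX=L^\dagger H^2L$ is positive semidefinite. Its diagonal element for mode $b$ gives

$$\sum_k\epsilon_k|X_{bk}|^2\ge0. \tag{8}$$

This is the only consequence of leaving the idler undetected that we need.

With $K_j=\langle\hat x_j^\dagger\hat x_j\rangle$, Wick's theorem gives

$$\mathrm{Var}\,\hat O=\sum_{jk}|X_{jk}|^2K_j(K_k+\epsilon_k), \tag{9}$$

in which every term is non-negative. Put $A=|X_{bb}|$ and $B=|X_{bw}|$. The row $j=w$ contributes at least $(n+1)B^2$. The row $j=b$ contributes at least its diagonal term $n(n+1)A^2$. By equation (8), that row is also at least $n\sum_kK_k|X_{bk}|^2\ge n(nA^2+B^2)$. Together with equation (6), these estimates yield

$$\mathrm{Var}\,\hat O\ge n^2A^2+(n+1)B^2+n\max(A^2,B^2),\qquad |\langle\hat O\rangle'|\le uA+vB. \tag{10}$$

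It remains to maximize the resulting ratio over $\kappa=A/B$. If the maximum in equation (10) is replaced by $B^2$, the ratio peaks at $\kappa=u(2n+1)/(vn^2)$. If it is replaced by $A^2$, the ratio peaks at $\kappa=u/(vn)$. The first peak applies when it lies at $\kappa\le1$, the second applies when it lies at $\kappa\ge1$, and otherwise the optimum is $\kappa=1$. Every interferometer in the class therefore obeys $F\le F_*$, where

$$F_*=\begin{cases}\dfrac{u^2}{n^2}+\dfrac{v^2}{2n+1}, & \dfrac uv\le\dfrac{n^2}{2n+1},\\[3mm] \dfrac{(u+v)^2}{(n+1)^2}, & \dfrac{n^2}{2n+1}\le\dfrac uv\le n,\\[3mm] \dfrac{u^2}{n(n+1)}+\dfrac{v^2}{n+1}, & \dfrac uv\ge n.\end{cases} \tag{11}$$

Equation (11) is the main result, and the next section shows that it is tight in all three regimes. If the idler could also be measured, the observable $\kappa\hat b^\dagger\hat b+\hat b^\dagger\hat w+\hat w^\dagger\hat b$, with a suitable phase of $\hat b$, would give the third line for all $u$ and $v$.

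For a phase measurement, $r'=\mathrm ir_0$ and $u=0$, so

$$F_*^{\rm phase}=\frac{4r_0^2N(N+1)}{1+2t^2N}. \tag{12}$$

At every $N$, this exceeds the shot-noise value $4r_0^2N$ exactly when the loss $t^2$ is below 50%. For an amplitude measurement, $r'=1$, and the three lines of equation (11) become

$$F_*^{\rm amp}=\frac{4r_0^2}{t^4}+\frac{4N(N+1)}{1+2t^2N},\qquad \frac{4N}{(\sqrt{N+1}-r_0\sqrt N)^2},\qquad \frac{4N}{t^2}. \tag{13}$$

The last value is the unrestricted quantum limit [20], and it applies exactly when $N\le r_0^2/t^2$.

We now allow coherent seeds, correlated probe modes, repeated passes, and feedback from arbitrary destructive measurements of signal modes. Let the sample be probed $M$ times, counting each pass of each mode, with $N$ incident photons per pass on average. Shapiro *et al.* [21] showed that the experiment of [2] has a classical counterpart. We extend that observation to all of these protocols and then apply the classical-simulation method of quantum metrology [22].

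We say that a random complex vector $\xi$ represents a state $\hat\rho$ if, for all $\lambda$,

$$\mathrm{Tr}\big[\hat\rho\,e^{\sum\lambda_j\hat x_j^\dagger}e^{-\sum\lambda_j^*\hat x_j}\big]=\mathbb E\,e^{\sum(\lambda_j\xi_j^*-\lambda_j^*\xi_j)}. \tag{14}$$

The distribution of $\xi$ is a $P$ function for the signals and a $Q$ function for the idlers. A vacuum signal has $\xi=0$, a vacuum idler has a circular Gaussian $\xi$ of unit variance, and a seed shifts $\xi$. A component that maps $\hat x$ to $L\hat x$ maps $\xi$ to $L\xi$.

Signal measurements also preserve the representation. Omit the measured modes from the exponentials in equation (14), and trace over the other modes only. The resulting operator has the same characteristic function as $\mathbb E\big[|\xi_{\rm m}\rangle\langle\xi_{\rm m}|\,e^{\sum(\lambda_j\xi_j^*-\lambda_j^*\xi_j)}\big]$, where $|\xi_{\rm m}\rangle$ is the coherent state of the measured modes. The two operators are therefore equal. An outcome with measurement operator $\hat\Pi$ thus has conditional probability $\langle\xi_{\rm m}|\hat\Pi|\xi_{\rm m}\rangle$, and the remaining state is represented by the conditional distribution of $\xi$.

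The whole protocol is consequently a classical random process. The parameter enters only when the sample replaces an amplitude $\xi$ by a circular Gaussian variable of mean $r\xi$ and variance $t^2$. This step carries Fisher information $2|r'|^2|\xi|^2/t^2+[(t^2)'/t^2]^2$, and $\mathbb E|\xi|^2$ is the incident photon number plus one. The information in the complete history is the sum over these steps, and the recorded outcomes cannot contain more. Hence

$$\frac FM\le\frac{u^2}{n^2}+\frac{v^2}{2n}\le\Big(1+\frac1n\Big)F_*. \tag{15}$$

The second inequality follows from $\max(A^2,B^2)\le A^2+B^2$ in equation (10), which gives $F_*\ge u^2/[n(n+1)]+v^2/(2n+1)$.

As $N\to\infty$ at fixed $r_0$, both $F_*$ and the bound (15) grow as $2N|r'|^2/t^2$. With idler detection the information grows as $4N|r'|^2/t^2$. For bright probes, the cost of leaving the idler undetected is therefore exactly a factor of two, whatever the protocol.

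## Proposed setup

A first crystal prepares the beams in equation (4). After the sample, a second crystal performs the transformation (5). A phase shifter on $b$ makes $\langle\hat b^\dagger\hat w\rangle'$ real, with the sign of $\langle\hat b^\dagger\hat b\rangle'$. Let $\kappa$ take its optimal value.

If $\kappa>1$, a further crystal produces the signal mode $(\kappa\hat b+\hat w)/\sqrt{\kappa^2-1}$. Its photon number is proportional to $\kappa\hat b^\dagger\hat b+\hat b^\dagger\hat w+\hat w^\dagger\hat b+\hat w^\dagger\hat w/\kappa$. By equation (9), this observable has variance $n(n+1)\kappa^2+n+1$, so both relations in equation (10) are equalities.

If $\kappa\le1$, we mix $b$ with a vacuum signal mode $s_0$ and send one output into a further crystal of gain $G$. With $\bar\kappa=\sqrt{1-\kappa^2}$,

$$\hat\sigma=\kappa\hat b+\bar\kappa\hat s_0,\qquad \hat d=\bar\kappa\hat b-\kappa\hat s_0,\qquad \hat c=\sqrt{G+1}\,\hat\sigma+\sqrt G\,\hat w. \tag{16}$$

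We measure $\hat O=\kappa(\hat c^\dagger\hat c/G-\hat d^\dagger\hat d)+\bar\kappa(\hat c^\dagger\hat d+\hat d^\dagger\hat c)/\sqrt G$. A beam splitter diagonalizes this form, so $\hat O$ is a weighted sum of two intensities. As $G\to\infty$,

$$\hat O\to\hat b^\dagger\hat w+\hat w^\dagger\hat b+\kappa(\hat b^\dagger\hat b+\hat w^\dagger\hat w-\hat s_0^\dagger\hat s_0)+\bar\kappa(\hat b^\dagger\hat s_0+\hat s_0^\dagger\hat b). \tag{17}$$

The slope has magnitude $u\kappa+v$, and equation (9) gives the variance $n^2\kappa^2+2n+1$. Equation (10) is again saturated, which proves that $F_*$ is the exact supremum.

The two crystals after the sample can be merged. Up to a phase, the discarded idler has the form $\hat q=\sqrt{G'+1}\,\hat y+\sqrt{G'}\,\hat\sigma'$, where $\hat\sigma'$ is a normalized combination of $\hat s_1$ and $\hat s_0$. One crystal of gain $G'$, fed with $\hat y$ and $\hat\sigma'$, produces the same idler. In both arrangements the signal outputs span the combinations that commute with $\hat q^\dagger$, so they differ only by a beam splitter and phases.

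The optimal instrument is thus the hybrid interferometer of [5] with adjustable gains, an adjustable output splitter, and a tap that sends part of the first signal into the second crystal. As usual in local estimation, the settings require a preliminary estimate of $r$ [16].

For phase measurements and at $r_0=0$, we have $\kappa=0$. The tapped power fraction then tends to $r_0^2N/(N+1)$ at large $G$, and finite gain gives

$$F=\frac{v^2}{2n+1+n/G}.$$

The choice $G=5$ already provides more than 90% of $F_*$. The merged gain satisfies $G'+1=(G+1)(N+1)/(n+1)\le(G+1)/t^2$, so it need not grow with the probe brightness.

We compare this performance with the two standard layouts, each optimized over its gains. First consider any interferometer with one detected mode $\hat o=l_b\hat b+l_w\hat w+\cdots$, which includes SU(1,1) and Michelson-type interferometers with any signal attenuation. The output is thermal, so $F=(\bar n')^2/[\bar n(\bar n+1)]$. Its mean obeys $\bar n\ge n|l_b|^2+|l_w|^2$ and $\bar n+1\ge\max[\bar n,(n+1)|l_b|^2]$. For $u=0$ and $p=|l_w/l_b|^2$, it follows that

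$$F\le\max_p\frac{v^2p}{(n+p)(n+\max(p,1))}=\begin{cases}v^2/(n+1)^2,&n\le1,\\ v^2/(4n),&n\ge1.\end{cases} \tag{18}$$

Next consider the untapped induced-coherence layout with second signal $\hat s_2$ and second gain $G$. The correlation matrix of its two signals has determinant $Gn$ and trace $N+G(1+r_0^2N)$. A phase shift preserves the eigenvalues of this matrix, so its derivative is off-diagonal in the eigenbasis, with modulus $|\langle\hat s_1^\dagger\hat s_2\rangle|=\sqrt G\,v/2$. Equation (9) then gives

$$F=\frac{Gv^2}{2\det+\mathrm{tr}}=\frac{v^2}{1+N+n+N/G}. \tag{19}$$

For $G=N$ and no loss, this reproduces the value $4N(N+1)/(N+2)$ of [11,13]. Equation (12) strictly exceeds equations (18) and (19) for all $N>0$ and $0<r_0<1$. Table 1 lists the bright-probe limits.

**Table 1.** Phase information $F/(r_0^2N)$ as $N\to\infty$.

| Scheme | General loss | Loss $t^2=1/3$ |
|---|---|---|
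| Laser with ideal homodyne detection of the probe | $4$ | 4 |
| Best single signal output | $1/t^2$ | 3 |
| Untapped induced coherence | $4/(1+t^2)$ | 3 |
| **Optimal hybrid** | $2/t^2$ | **6** |
| Signal and idler both detected | $4/t^2$ | 12 |

At low gain, the single-pass values of [15] correspond to $2/t^2$ for amplitude and $2r_0^2$ for phase per probe photon, because half of the pairs probe the sample. Equations (12) and (13) are twice as large.

### Interference visibility and heralding efficiency

We model imperfect heralding by beam splitters. Let the first crystal emit $N_1$ pairs per mode, and let $\alpha$ be the collection efficiency of its signal. Let $\beta_1$ and $\beta_2$ be the couplings of the two crystals to the common idler mode. At low gain, $\alpha$ is the idler-to-signal heralding efficiency of the first crystal in [5], and $\beta_{1,2}$ are the signal-to-idler efficiencies.

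The sample receives $N=\beta_1N_1$ photons. If $n_B$ background photons also enter the second crystal, the available beams have

$$I_1=\langle\hat s_1^\dagger\hat s_1\rangle=\alpha N_1,\qquad K=\langle\hat y^\dagger\hat y\rangle=1+n_B+\beta_2|r|^2N,\qquad \langle\hat s_1^\dagger\hat y\rangle=rC, \tag{20}$$

where $C^2=\alpha\beta_2N(N_1+1)$. Without a tap the visibility is $\gamma=2\sqrt G\,|r|C/(I_1+GK)$, with the collection efficiency of the second signal absorbed into $G$. For balanced beams, low gain and $n_B=0$, this reduces to the relation $\gamma=|r|\sqrt{\beta_1\beta_2}$ of [5].

A transformation of the form (5), with a different gain, again decorrelates the beams. It preserves the determinant and the difference of the diagonal moments, so $K_bK_w=I_1K-r_0^2C^2$ and $K_b-K_w=I_1-K$. For a phase measurement, or for any measurement at $r_0=0$, only $\langle\hat b^\dagger\hat w\rangle'=Cr'$ is nonzero.

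Row $w$ of equation (9) is now at least $K_w(K_b+1)B^2$. By equation (8), row $b$ is at least $K_bK_wB^2$. The observable (17) with $\kappa=0$ attains both values. The exact optimum over all unseeded receivers acting on these beams is therefore

$$F_*=\frac{4C^2|r'|^2}{(2K_b+1)K_w}. \tag{21}$$

This equation replaces the visibility relation as the link between heralding and precision. For weak reflections it is approached without a tap as $G\to\infty$, where the visibility tends to zero.

The advantage in table 1 also survives signal loss. For $\beta_1=\beta_2=1$, $n_B=0$ and $\alpha\ge r_0^2$, the invariants give $K_bK_w=\alpha n$ and $K_b\ge K_w-1$, so $K_w\le1+\sqrt n$. The phase information in equation (21) then still grows as $2r_0^2N/t^2$. This is twice the high-gain value found in [13] for an SU(1,1) interferometer with balanced losses.

## Applications to tomography and imaging

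Frequency-domain QICT requires the complex value of $r$ in each spectral bin and pixel. We therefore consider the mean squared error $\Delta=\mathbb E|r_{\rm est}-r|^2$ of a locally unbiased estimate, starting with ideal components.

Set $\kappa=0$ in equation (16), omit the phase shifter, and combine $b$ and $c$ in a four-output quadrature mixer. Its outputs are $(\hat c+\mathrm i^j\hat b)/2$ plus vacuum terms, for $j=0,\dots,3$. From the counts $m_j$ we form $S=\sum_j\mathrm i^jm_j$, whose mean is $\langle\hat b^\dagger\hat c\rangle=\sqrt G\langle\hat b^\dagger\hat w\rangle$.

The signals are Gaussian mixtures of coherent states, with intensities $I_b=n$ and $I_c=G$. The variance of $S$ is thus the sum of a Gaussian term $I_bI_c$ and a Poisson term $I_b+I_c$. By equation (6), the estimate $r_{\rm est}=r_0+S/\sqrt{GN(N+1)}$ is locally unbiased, and

$$\Delta=\frac{n+1+n/G}{N(N+1)}\ \xrightarrow{\,G\to\infty\,}\ \frac{t^2}{N}\left[1+\frac{r_0^2}{t^2(N+1)}\right]. \tag{22}$$

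We compare this error with that of an arbitrary quantum instrument, including one that detects the idler. The separate limits for loss and phase are known [20,23], and their joint estimation was studied in [24]. We derive the form needed here by the argument of Yuen and Lax [25].

Describe the instrument unitarily, and let $\hat R$ be the normal operator whose measured value is $r_{\rm est}$. At pass $k$, the probe annihilation operator $\hat a_k$ becomes $\hat a_k^{\rm out}=r^*\hat a_k+t\hat e_k$. This multiplies the expectation of a normally ordered monomial $\hat a^{\dagger j}\hat a^l$ by $r^jr^{*l}$. By linearity, the pass contributes $\langle\hat a_k^\dagger[\hat a_k^{\rm out},\hat R]\rangle$ to $\partial\langle\hat R\rangle/\partial r$, where $r^*$ is held fixed.

Since $\hat R$ commutes with the lost mode, $[\hat e_k,\hat R]=t[\hat a_k^{\rm out},\hat R]$. Since $\hat e_k$ annihilates the initial state, local unbiasedness requires

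$$1=\frac{\partial\langle\hat R\rangle}{\partial r}=\frac1t\Big\langle\sum_k\hat a_k^\dagger\hat e_k\,(\hat R-r)\Big\rangle.$$

The operators $\hat e_k^\dagger\hat a_k$ map the initial state to mutually orthogonal vectors, because $\hat e_k$ commutes with all operators of earlier passes. Their squared norms are the incident photon numbers, whose sum we call $N_{\rm tot}$. The Cauchy–Schwarz inequality gives

$$\Delta\ge\frac{t^2}{N_{\rm tot}}. \tag{23}$$

Equation (22) meets this bound at every brightness as $r_0\to0$, and for every sample as $N\to\infty$. In either regime, perfect infrared detectors and arbitrary probe states would give no improvement.

A single-output interferometer cannot do the same. Its Fisher matrix for the two quadratures has rank one, with trace bounded by equation (18) at $|r'|=1$. Even if its phase settings are alternated, $\Delta$ is at least four divided by that trace. At $r_0=0$ and $N\ge1$ this gives $\Delta\ge4/(N+1)$, which approaches four times the error in equation (22).

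For depth profiling, write $r(\omega_k)=\sum_jh_je^{\mathrm i\omega_k\tau_j}$, with $M$ equally spaced bins and delays $\tau_j$ on the reciprocal grid. The discrete Fourier transform of the bin estimates gives each layer amplitude $h_j$ with error $M^{-2}\sum_k\Delta_k$. As $G\to\infty$, this is at most $1/N_{\rm tot}$, where $N_{\rm tot}=MN$. Repeating the proof of equation (23) with weights $e^{\mathrm i\omega_k\tau_j}/t_k$ gives the lower bound $1/\sum_k(N_k/t_k^2)$ for any instrument. If $|r(\omega)|^2\le R_{\max}$, then

$$\frac{1-R_{\max}}{N_{\rm tot}}\le\Delta_{\rm best}(h_j)\le\Delta_{\rm hybrid}(h_j)\le\frac1{N_{\rm tot}}. \tag{24}$$

For a sample that reflects at most 1%, no instrument can reduce the mean squared error by more than 1% at the same illumination.

Finally, we restore the heralding efficiencies for a weak reflection, $r_0=0$. No tap is needed in this case. The same readout has $I_b=I_1$ and $I_c=GK$, so equation (20) gives

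$$N\Delta=\frac{(1+\alpha N_1)(1+n_B)+\alpha N_1/G}{\alpha\beta_2(N_1+1)}. \tag{25}$$

As $G\to\infty$, this is optimal even among joint measurements of both beams. At $r=0$ their state is a product of thermal states, and

$$\frac{\partial\hat\rho}{\partial r}=C[\hat s_1,[\hat y^\dagger,\hat\rho]]=\frac{C\,\hat\rho\,\hat y^\dagger\hat s_1}{(I_1+1)K}.$$

Applying the Cauchy–Schwarz inequality to $\mathrm{Tr}(\hat R\,\partial\hat\rho/\partial r)=1$ gives $\Delta\ge(I_1+1)K/C^2$, which is the limit of equation (25). When $N_1$ is also large, $N\Delta\to(1+n_B)/\beta_2$. Only one heralding efficiency then affects the error per probe photon.

For comparison, the operating mode of [5] uses low gain, balanced beams ($G=I_1$) and one output port. For $n_B=0$, its counts are Poissonian with mean $I_1+\sqrt{I_1}\,C\,\mathrm{Re}(re^{\mathrm i\phi})$. Averaging over the fringe phase $\phi$ gives information $C^2/2$ per quadrature, so $N\Delta=4/(\alpha\beta_2)$. The published efficiencies $\alpha=0.43$ and $\beta_2=0.60$ give $N\Delta=15.5$.

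With the same efficiencies, equation (25) gives $N\Delta=1.88$ for $N_1=10$ and $G=100$. The same precision would then need about eight times fewer photons on the sample. The limiting improvement is $4/\alpha\approx9.3$. A factor of two comes from using all output ports, another from unbalancing the beams, and $1/\alpha$ from the gain of the first crystal. These predictions assume $\beta_2|r|^2N\ll1$ and mode overlaps that do not change with gain.

## Conclusion and outlook

This work has determined the exact precision limit of unseeded single-pass interferometry with undetected photons, for every reflection coefficient and probe brightness. A hybrid interferometer with two crystals is optimal, and for bright probes it remains asymptotically optimal among seeded, multipass and adaptive protocols. The undetected idler then halves the information about a single parameter. It causes no loss in tomography with weak reflections or bright probes.

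Several cases remain open. At finite brightness, equation (15) locates the multipass optimum only within a factor $1+1/n$, and equations (22) and (23) leave a gap for strong reflections probed by dim beams. Samples that absorb inside a pumped crystal [12] are outside the single-pass model. An experimental test could start from the apparatus of [5] by adding independent control of the two pump strengths and a quadrature readout.
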